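# A short self-contained proof of the time reversal theorem of Bingham, Kurylev, Lassas and Siltanen

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bingham, Kurylev, Lassas and Siltanen proved that an iteration of boundary measurements and time reversals cuts off a wave to a prescribed domain of influence in an unknown medium. The known proofs quote Tataru's unique continuation theorem, which carries nearly all of the difficulty. We prove their theorem in full, including the unique continuation. Tataru's Carleman estimate is replaced by Cauchy's inequalities at a maximum point of one weighted entire function.

## 1. Introduction

### The theorem

Let $(M,g)$ be a smooth complete Riemannian manifold of dimension $m\ge1$, compact or not, with nonempty compact boundary and distance $d$. Let $\mu>0$ and $q$ be smooth real functions on $M$, and let $\eta$ be a smooth real function on $\partial M$. Put
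$$Au=-\mu^{-1}\operatorname{div}(\mu\nabla u)+qu,\qquad \Box=\partial_t^2+A .$$
We use the measure $\mu\,dV_g$ on $M$ and $dS_g$ on $\partial M$. Let $\partial_\nu$ be $\mu$ times the inward unit normal derivative, and let $u^f$ solve
$$\Box u=0,\qquad (-\partial_\nu+\eta)u|_{\partial M}=f,\qquad u(0)=u_t(0)=0 .$$

Fix $T>0$, finitely many nonempty open sets $\Gamma_j\subset\partial M$, and times $0\le T_j\le T$. Set
$$B=\bigcup_j\,[T-T_j,T]\times\Gamma_j,\qquad N=\bigcup_j\{x\in M: d(x,\Gamma_j)\le T_j\}.$$
On $\mathcal H=L^2((0,2T)\times\partial M)$ define
$$\Lambda f=u^f|_{(0,2T)\times\partial M},\qquad Rf(t)=f(2T-t),\qquad Pf=1_Bf,$$
$$Jf(t)=\frac12\int_0^{\min(t,\,2T-t)}f(s)\,ds,\qquad K=R\Lambda RJ-J\Lambda .$$
The *processed time reversal iteration* of [1] is
$$h_0=0,\qquad h_{n+1}=\Big(1-\frac\alpha\omega\Big)h_n-\frac1\omega PK(h_n-f). \tag{1}$$
A source given for all $t>0$ is first restricted to $(0,2T)$, which does not change $u^f(T)$.

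**Theorem 1** ([1, Theorem 1]). *Let $f\in\mathcal H$ and $\omega\ge1+\|PKP\|$. For each $\alpha\in(0,1)$ the sequence (1) converges in $\mathcal H$ to a limit $h(\alpha)$, and*
$$\lim_{\alpha\to0}u^{h(\alpha)}(T)=1_N\,u^f(T)\quad\text{in }L^2(M).$$

Our $J$ is the filter defined in the introduction of [1]. Section 2 of [1] prints its transpose $J^*$. With that filter the sign must be reversed, so that $K=J^*\Lambda-R\Lambda RJ^*$, as in [3].

### Earlier proofs

The proof in [1] combines Blagoveshchenskii's identity, a regularized minimization problem, a Neumann series and approximate controllability. Dahl, Kirpichnikova and Lassas [2], Oksanen [3], and Filippas and Oksanen [4] prove variants along the same lines. Oksanen also supplied a step missing from earlier work: the boundary of a domain of influence has measure zero.

All these arguments obtain controllability by quoting Tataru's theorem [5], which gave the optimal time in the unique continuation results of Robbiano [6] and Hörmander [7]. The form needed for Theorem 1 is the following. For $\phi\in L^2(M)$, let $v_\phi$ solve
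$$\Box v=0,\qquad(-\partial_\nu+\eta)v|_{\partial M}=0,\qquad v(0)=0,\quad v_t(0)=\phi .$$
This solution is odd in $t$.

**Theorem 2** (Tataru). *Let $\Gamma\subset\partial M$ be open and nonempty, and let $\tau\ge0$. If $v_\phi=0$ on $(0,\tau)\times\Gamma$, then $\phi=0$ almost everywhere on $\{d(\cdot,\Gamma)\le\tau\}$.*

The simplest proof I know of is in the lectures of Laurent and Léautaud [8], which specialize Tataru's argument to time-independent coefficients. It uses a symbolic calculus and a Gårding inequality with a large parameter, convexified weights, and a Carleman estimate containing a Gaussian Fourier multiplier in time. A complex analysis argument and a sweep by noncharacteristic hypersurfaces then finish the proof. The recent treatment in [9, Appendix A] also goes through this Carleman estimate.

### What is new

Both theorems are known. The contribution is a short proof of Theorem 2, and with it a proof of Theorem 1 that quotes no unique continuation or controllability result and no lemma of [1].

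The main step is Proposition 3. Its proof needs no Carleman estimate, pseudoconvexity, Gårding inequality, Fourier multiplier or symbolic calculus. One commutator occurs, and it is bounded just by counting derivatives. Unlike the Carleman method, the argument as given yields no stability estimates and does not treat coefficients that depend analytically on time. Theorem 1 needs neither.

The reduction in Section 2 is a streamlined version of standard arguments from the boundary control method [10] and from Tikhonov regularization. It avoids the minimization, compactness and sharp regularity theorems used in [1].

### Standard facts used

We use the following facts about the forward problem; see [10, Chapter 2] and [11, Chapter 3].

**Finite speed.** If $f$ vanishes outside $[t_0,\infty)\times\Gamma$, then $u^f(t)$ vanishes where $d(\cdot,\Gamma)>t-t_0$. In particular, up to time $2T$ all the waves $u^f$ stay in one compact set. Cutting off $q$ outside that set, we assume throughout that $q$ is bounded.

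**Existence and uniqueness.** The weak form of the wave equation with boundary source $f$ is
$$\frac{d^2}{dt^2}(u,\varphi)+a(u,\varphi)=(f,\varphi)_{\partial M},\qquad\varphi\in H^1(M), \tag{2}$$
where $a(u,\varphi)=(\nabla u,\nabla\varphi)+(qu,\varphi)+(\eta u,\varphi)_{\partial M}$. If $f$ is $H^1$ in time with values in $L^2(\partial M)$, and the Cauchy data lie in $H^1\times L^2$, then (2) has a unique solution in $C(H^1)\cap C^1(L^2)$.

**Boundedness.** The maps $\Lambda$ and $W:f\mapsto u^f(T)$ extend from the dense subspace $\mathcal H_0=H^1_0((0,2T);L^2(\partial M))$ to bounded operators $\mathcal H\to\mathcal H$ and $\mathcal H\to L^2(M)$. The statement of Theorem 1 presupposes this. The appendix recalls the elementary proof.

We also use the spectral theorem, interior $H^2$ elliptic regularity, Cauchy's inequalities, and two further textbook facts:

- An entire function of exponential type that is bounded on the edges of a quadrant is bounded in that quadrant (Phragmén–Lindelöf).
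- At almost every point of a given level set, a Lipschitz function is differentiable with zero gradient.

## 2. Theorem 2 implies Theorem 1

**The adjoint of $W$.** Let $f\in\mathcal H_0$, $u=u^f$ and $v=v_\phi$. By (2) and the symmetry of $a$,
$$\frac{d}{dt}\Big[(u_t(t),v(T-t))+(u(t),v_t(T-t))\Big]=(f(t),v(T-t))_{\partial M}.$$
The bracket equals $0$ at $t=0$ and $(Wf,\phi)$ at $t=T$. Hence
$$W^*\phi(t)=1_{\{t<T\}}\,v_\phi(T-t)|_{\partial M}. \tag{3}$$

**Blagoveshchenskii's identity.** Take $\phi=u(T)$ and set
$$z(t)=Ju(t)+1_{\{t<T\}}\,v_\phi(T-t).$$
Integrating (2) in time shows that $z$ solves (2) with source $Jf$ on each side of $t=T$. At $t=T$ it is continuous, and both one-sided derivatives equal $-\frac12u(T)$. So it is a solution on all of $(0,2T)$.

Since $z(2T)=z_t(2T)=0$, uniqueness gives $Rz=u^{RJf}$. Taking boundary values and using (3), we get $R\Lambda RJf=J\Lambda f+W^*Wf$. By density,
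$$K=W^*W .$$

**The iteration.** Put $X=WP$ and $y=Wf$. By induction $h_n=Ph_n$, so (1) reads
$$h_{n+1}=Sh_n+\omega^{-1}X^*y,\qquad S=I-\omega^{-1}(\alpha+X^*X).$$
Since $0\le S\le1-\alpha/\omega$, the sequence converges to
$$h(\alpha)=(\alpha+X^*X)^{-1}X^*y=X^*(\alpha+XX^*)^{-1}y .$$
Therefore $u^{h(\alpha)}(T)=XX^*(\alpha+XX^*)^{-1}y$. By the spectral theorem, as $\alpha\to0$ this tends to the orthogonal projection of $y$ onto $\overline{\operatorname{Ran}X}$.

Finite speed gives $\operatorname{Ran}X\subset L^2(N)$. Suppose that $\phi\in L^2(N)$ is orthogonal to $\operatorname{Ran}X$. Then $PW^*\phi=0$, so by (3), $v_\phi=0$ on every $(0,T_j)\times\Gamma_j$. Theorem 2 gives $\phi=0$. Thus $\overline{\operatorname{Ran}X}=L^2(N)$, and the projection of $y$ is $1_Ny$. ∎

## 3. A support theorem

In this section $\Omega$ is any smooth Riemannian manifold without boundary, not necessarily complete, carrying an operator $A$ of the above form.

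**Proposition 3.** *Let $\Psi\in C^\infty(\Omega;\mathbb R)$ satisfy $|\nabla\Psi|^2\ge4\Psi$. Let $w\in H^1(\mathbb R\times\Omega)$ be compactly supported and odd in $t$, with $\Box w\in L^2$. If $\Box w=0$ in the open set $\{t^2<\Psi(x)\}$, then $w=0$ there.*

The plan is to turn a counterexample into a unit vector $U(k)$ that varies slowly with $k$ and is almost annihilated by an operator $L(k)$. This will be incompatible with the negativity of $\operatorname{Re}L'(k)$.

Several ingredients have precedents. The transform in Step 1 is a weighted form of Kannai's passage from waves to heat [12]. A Phragmén–Lindelöf argument like Step 2 also occurs in Tataru's method. Step 3 is in the spirit of Wiman–Valiron theory [13]. The commutator identity in Step 4 also underlies Carleman's method, but here the sign of the commutator is irrelevant.

**Proof.** Suppose, to the contrary, that $s=\max_{\operatorname{supp}w}(\Psi-t^2)>0$. Put
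$$\rho=s-\Psi,\qquad \sigma=t^2+\rho,\qquad c=|\nabla\rho|^2+4\rho .$$
Then
$$\min_{\operatorname{supp}w}\sigma=0,\qquad \sigma\ge s\ \text{ on }\operatorname{supp}\Box w,\qquad c\ge4s. \tag{4}$$
Norms and inner products are those of complex $L^2(\Omega,\mu\,dV_g)$. A prime denotes $d/dk$. Constants $C$ may depend on $w,\Psi,A$, but never on the parameters $k,\varepsilon,\lambda$ below.

**Step 1. The transform.** For $k\in\mathbb C$ define
$$V(k)=\int_{\mathbb R}te^{-k\sigma}w\,dt,\qquad E(k)=\int_{\mathbb R}te^{-k\sigma}\,\Box w\,dt .$$
These are entire functions with values in $H^1(\Omega)$ and $L^2(\Omega)$ respectively, supported in a fixed compact set. By (4), after multiplying $w$ by a positive constant,
$$\|V(k)\|\le1,\qquad\|E(k)\|\le Ce^{-s\operatorname{Re}k}\qquad(\operatorname{Re}k\ge0). \tag{5}$$

Let $D=[A,\rho]$. This first-order operator is skew-symmetric, being the commutator of two symmetric operators. We have
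$$e^{-k\rho}Ae^{k\rho}=A+kD-k^2|\nabla\rho|^2,$$
$$\partial_t^2(te^{-k\sigma})=\big(4k^2(\sigma-\rho)-6k\big)\,te^{-k\sigma}.$$
Integrating by parts twice in $t$ therefore gives
$$\big(A+kD-6k-k^2c\big)V=4k^2V'+E. \tag{6}$$
In particular $AV$ is entire with values in $L^2$. By elliptic regularity, $V$ is entire with values in $H^2$.

**Step 2. For each $\delta>0$ there are arbitrarily large real $\lambda$ with $\|V(\lambda)\|\ge e^{-\delta\lambda}$.**

Let $G(r,x)=w\big(\sqrt{r-\rho(x)},x\big)$ for $r>\rho(x)$, and $G=0$ otherwise. Then $G$ is in $L^2$ and has compact support in $\{r\ge0\}$. Since $w$ is odd, the substitution $r=\sigma$ gives
$$V(k)=\int_0^\infty e^{-kr}G(r)\,dr .$$
Suppose the claim fails for some $\delta$, and consider the entire function of exponential type
$$Y(k)=\int_0^\delta e^{k(\delta-r)}G(r)\,dr=e^{\delta k}V(k)-\int_\delta^\infty e^{k(\delta-r)}G(r)\,dr .$$
The first expression is bounded for $\operatorname{Re}k\le0$, and the second is bounded for $k>0$. By Phragmén–Lindelöf in the two remaining quadrants, each scalar function $(Y(k),\varphi)$ is bounded, hence constant.

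Letting $k\to-\infty$ gives $Y=0$. By uniqueness for the Fourier transform, $G=0$ for $r<\delta$. So $w=0$ in $\{\sigma<\delta\}$, contrary to (4).

**Step 3. A point where $V$ varies slowly, up to a scalar factor.** Let $0<\varepsilon\le\frac14$ with $6\varepsilon^4\le s$. By Step 2, choose $\lambda\ge4\varepsilon^{-4}$ with $\|V(\lambda)\|\ge e^{-\varepsilon^4\lambda}$. Put $\ell=\sqrt\lambda/\varepsilon$, so that $2\ell\le\varepsilon\lambda$.

By (5), the function
$$\|V(k)\|\,e^{-|k-\lambda|^2/\ell^2}$$
attains its maximum over $\operatorname{Re}k\ge0$ at some point $k_0$. The maximum is at least $e^{-\varepsilon^4\lambda}$, and both factors are at most $1$. Hence
$$\|V(k_0)\|\ge e^{-\varepsilon^4\lambda},\qquad|k_0-\lambda|\le\varepsilon\lambda .$$
Define
$$\gamma=\frac{2(\bar k_0-\lambda)}{\ell^2},\qquad p(k)=\frac{e^{-\gamma(k-k_0)}}{\|V(k_0)\|},\qquad U=pV .$$
Then $|\gamma|\le2\varepsilon^3$ and $\|U(k_0)\|=1$. Since
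$$|k-\lambda|^2-|k_0-\lambda|^2=\ell^2\operatorname{Re}\big(\gamma(k-k_0)\big)+|k-k_0|^2,$$
the maximality of $k_0$ says exactly that
$$\|U(k)\|\le e^{|k-k_0|^2/\ell^2}\qquad(\operatorname{Re}k\ge0).$$
Equation (6) becomes
$$LU=4k^2U'+pE,\qquad L(k)=A+kD-6k-k^2(c+4\gamma). \tag{7}$$

The disc $|k-k_0|\le2\ell$ lies in the disc $|k-\lambda|\le\lambda/2$. On it we have $\|U\|\le e^4$ and
$$\|pE\|\le Ce^{3\varepsilon^4\lambda-s\lambda/2}\le C .$$
On the smaller disc $|k-k_0|\le\ell$, Cauchy's inequality gives $\|U'\|\le C/\ell$. Then (7) gives $\|LU\|\le C\lambda^2/\ell$ there, because $\lambda^2/\ell\ge1$. Now apply Cauchy's inequality to the holomorphic function $LU$. At $k=k_0$ we obtain
$$\|U'\|\le C\varepsilon\lambda^{-1/2},\qquad\|LU\|\le C\varepsilon\lambda^{3/2},\qquad\|(LU)'\|\le C\varepsilon^2\lambda. \tag{8}$$

**Step 4. The contradiction.** From now on everything is evaluated at $k=k_0$. Write $L=A+kD+b$. The function $b=-6k-k^2(c+4\gamma)$ and its $x$-derivatives are $O(\lambda^2)$ on compact sets. From
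$$\|LU\|\ge\operatorname{Re}(LU,U)\ge\|\nabla U\|^2-C\lambda\|\nabla U\|-C\lambda^2$$
and (8), we get $\|U\|_{H^1}\le C\lambda$.

The formal adjoint of $L$ is $L^*=A-\bar kD+\bar b$, and
$$[L,L^*]=-(k+\bar k)[A,D]+[A,\bar b-b]+[D,k\bar b+\bar kb].$$
These three terms have orders at most $2,1,0$. Their coefficients, with their derivatives, are $O(\lambda)$, $O(\lambda^2)$, $O(\lambda^3)$ respectively. After one integration by parts in the first term,
$$\|L^*U\|^2-\|LU\|^2=([L,L^*]U,U)\le C\big(\lambda\|U\|_{H^1}^2+\lambda^2\|U\|_{H^1}+\lambda^3\big).$$
This computation holds for smooth compactly supported functions of norm $1$, and the resulting inequality passes to $U$ by approximation in $H^2$. Hence $\|L^*U\|\le C\lambda^{3/2}$.

The product rule and (8) now give
$$|(L'U,U)|=\big|((LU)',U)-(U',L^*U)\big|\le C\varepsilon\lambda .$$
On the other hand, $L'=D-6-2k(c+4\gamma)$. Here $D$ is skew-symmetric, $c\ge4s$, $|k-\lambda|\le\lambda/2$ and $|\gamma|\le2\varepsilon^3$. So
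$$\operatorname{Re}(L'U,U)\le-4s\lambda+24\varepsilon^3\lambda .$$
The last two estimates give $s\le C\varepsilon$. Since $\varepsilon$ can be arbitrarily small, this contradicts $s>0$. ∎

## 4. Proof of Theorem 2

**The level set is null.** We may ignore components of $M$ that do not meet $\Gamma$, so that $d(\cdot,\Gamma)$ is Lipschitz. For small $r$, the sphere of radius $r$ about an interior point $x$ contains a point at distance $d(x,\Gamma)-r$ from $\Gamma$. So the gradient of $d(\cdot,\Gamma)$ is nonzero at every interior point where it exists. Consequently $\{d(\cdot,\Gamma)=\tau\}$ has measure zero.

It therefore suffices to show that $\phi$ vanishes near each interior point $x_*$ with $d(x_*,\Gamma)<\tau$.

**Extension across $\Gamma$.** Choose a path of length less than $\tau$ from a point $z\in\Gamma$ to $x_*$. Attach an outer collar to $M$, and extend $g,\mu,q$ smoothly. Let $\Omega$ be the union of the interior of $M$ and a small open neighbourhood of $z$ that meets $\partial M$ only inside $\Gamma$.

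Extend $v=v_\phi$ by zero outside $M$. By oddness its trace vanishes on $(-\tau,\tau)\times\Gamma$, so the extension lies in $H^1_{\rm loc}((-\tau,\tau)\times\Omega)$. It solves $\Box v=0$ there, by (2), because the boundary term of $a(v,\varphi)$ vanishes for $\varphi\in C_c^\infty(\Omega)$.

For $x\in\Omega$, let $\theta(x)$ be the largest number in $[0,\tau]$ such that $(-\theta(x),\theta(x))\times\{x\}$ does not meet $\operatorname{supp}v$. Thus $\theta=\tau$ outside $M$. From here on, distances and balls refer to $\Omega$.

**Claim.** *If $B(y,3r)$ is a geodesic normal ball and $\theta(y)>3r$, then $\theta(x)\ge\theta(y)-r$ whenever $d(x,y)\le r$.*

Take $\vartheta$ with $3r<\vartheta<\theta(y)$, and write $d_y=d(\cdot,y)$. Choose a smooth nondecreasing function $\beta$ that equals $0$ on $[0,r]$ and $\tau^2$ on $[2r,\infty)$. On the punctured ball $\Omega'=B(y,3r)\setminus\{y\}$, the function
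$$\Psi=(\vartheta-d_y)^2-\beta(d_y)$$
is smooth and satisfies
$$|\nabla\Psi|^2=\big(2(\vartheta-d_y)+\beta'(d_y)\big)^2\ge4\Psi .$$

The set $\{t^2<\Psi\}$ lies in the cylinder $[-\vartheta,\vartheta]\times\overline{B(y,2r)}$. Choose
$$\chi\in C_c^\infty\big((-\theta(y),\theta(y))\times B(y,3r)\big),$$
even in $t$ and equal to $1$ on this cylinder. By the definition of $\theta(y)$, the odd function $w=\chi v$ has compact support in $\mathbb R\times\Omega'$. Moreover $\Box w=[\Box,\chi]v$ is in $L^2$ and vanishes in $\{t^2<\Psi\}$.

Proposition 3, applied on $\Omega'$, gives $v=0$ in $\{t^2<\Psi\}$. So $\theta(x)\ge\vartheta-r$ when $d(x,y)\le r$. Letting $\vartheta\to\theta(y)$ proves the claim.

**Following the path.** Take a compactly supported vector field that points inward along $\partial M$ and vanishes at $x_*$. Push the chosen path along its flow for a short time, and prefix a short piece of the flow line through $z$. This gives a path in $\Omega$, of length $l<\tau$, from a point outside $M$ to $x_*$.

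Divide the path into $n$ pieces of length $r=l/n$. Choose $n$ so large that $3r<\tau-l$ and that all balls of radius $3r$ centred on the path are normal. At the starting point $\theta=\tau$, so $n$ applications of the claim give
$$\theta(x_*)\ge\tau-l>0 .$$
Thus $v$ vanishes near $(0,x_*)$, and $\phi=v_t(0)$ vanishes near $x_*$. This proves Theorem 2, and with it Theorem 1. ∎

## Appendix. Boundedness of $W$ and $\Lambda$

For $f\in\mathcal H_0$, the computation preceding (3) gives
$$(Wf,\phi)=\int_0^T(f(t),v_\phi(T-t))_{\partial M}\,dt .$$
By the energy estimate for $v_\phi$ and the trace theorem, this is at most $C\|f\|\,\|\phi\|$ in absolute value. So $W$ is bounded.

For $\Lambda$, extend $f$ by zero and take Laplace transforms in (2) on a line $\operatorname{Re}k=\kappa$, with $\kappa$ large and fixed. Testing with $\hat u$ gives
$$k^2\|\hat u\|^2+a(\hat u,\hat u)=(\hat f,\hat u)_{\partial M}.$$
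Multiply by $\bar k$ and take real parts. Together with the trace inequality $\|\varphi\|_{\partial M}^2\le C\|\varphi\|\,\|\varphi\|_{H^1}$, this yields
$$|k|\,\|\hat u\|_{\partial M}^2\le C\big(|k|^2\|\hat u\|^2+\|\hat u\|_{H^1}^2\big)\le C|k|\,\|\hat f\|_{\partial M}\|\hat u\|_{\partial M}.$$
So $\|\hat u\|_{\partial M}\le C\|\hat f\|_{\partial M}$, and Plancherel's theorem gives $\|\Lambda f\|\le Ce^{2\kappa T}\|f\|$.
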